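\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\V}{\mathsf V}
\newcommand{\LL}{\mathsf L}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\MM}{\mathbb M}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbbm 1}
\newcommand{\op}{\mathsf{op}}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GB}{\mathsf{GB}}
\newcommand{\ETR}{\mathsf{ETR}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\eqf}{\text{``$v_0=v_1$''}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
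\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Class forcing, the truth lemma and elementary transfinite recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holy, Krapf, L\"ucke, Njegomir and Schlicht showed that the truth lemma for class forcing fails over certain countable transitive models. We show that it fails over every countable transitive model of $\ZF^-$, for one fixed definable forcing, and we determine its exact strength. Over a countable transitive model of G\"odel--Bernays set theory without power set or choice, the truth lemma for atomic formulae holds for all class forcings if and only if $\ETR_{<\On}$ holds. The truth lemma for $\Pi_1$-formulae is equivalent to $\ETR_\On$, and to the full forcing theorem. Over models of $\ZFC$, a definable forcing is dense in a counterexample to the truth lemma exactly if it is not pretame.

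We also characterize the models over which all forcing relations are amenable, and we show that for an individual forcing the truth lemma does not imply the definability lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a countable transitive model of $\ZF^-$, that is, of $\ZF$ with Collection and without the power set axiom, and let $\PP$ be a preorder definable over $M$. A filter $G$ on $\PP$ is \emph{generic} if it meets all dense definable subsets of $\PP$, and $M[G]$ consists of the values $\sigma^G$ of the $\PP$-names $\sigma\in M$. We write $p\Vdash\varphi(\vec\sigma)$ if $M[G]\models\varphi(\vec\sigma^G)$ for all generic $G$ containing $p$. Following Holy, Krapf, L\"ucke, Njegomir and Schlicht \cite{HKLNS}, we consider three properties that $\PP$ may have with respect to a formula $\varphi$.
\begin{enumerate}
\item The \emph{definability lemma}: the relation $\{\langle p,\vec\sigma\rangle\mid p\Vdash\varphi(\vec\sigma)\}$ is definable over $M$.
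\item \emph{Amenability}: the intersection of this relation with any element of $M$ is in $M$.
\item The \emph{truth lemma}: if $G$ is generic and $M[G]\models\varphi(\vec\sigma^G)$, then $p\Vdash\varphi(\vec\sigma)$ for some $p\in G$.
\end{enumerate}
If no formula is named, all formulae are meant. The \emph{forcing theorem} is the conjunction of (1) and (3). The same notions make sense over a countable transitive model $\langle M,\C\rangle$ of $\GB^-$, G\"odel--Bernays set theory without power set or choice, where membership in $\C$ takes the place of definability.

It is shown in \cite{HKLNS} that all three properties can fail. A forcing $\FF$ due to Sy Friedman fails the definability lemma over every $M$. Amenability is shown to fail when $M$ is a Paris model, meaning that all its ordinals are definable without parameters. The truth lemma is shown to fail, for a two-step iteration, under one of two additional hypotheses \cite[Theorem 1.5]{HKLNS}: either $M$ is uncountable and closed under countable sequences in $\LL[M]$, or $M$ satisfies $\V=\LL$ and expands to a model of Kelley--Morse class theory.

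Later work clarified the status of the definability lemma. Gitman, Hamkins, Holy, Schlicht and Williams \cite{GHHSW} proved that over G\"odel--Bernays set theory with choice, the existence of forcing relations for all class forcings is equivalent to $\ETR_\On$, the principle of elementary transfinite recursion of length $\On$. Holy, Krapf and Schlicht \cite[Theorem 1.12]{HKS} proved that if $\C$ contains a set-like global well-order but no first-order truth predicate, then $\PP$ is pretame if and only if every forcing in which $\PP$ is dense satisfies the forcing theorem. In these papers, as in the recent \cite{HPS}, the truth lemma is obtained as a consequence of the existence of forcing relations. To our knowledge, its own strength has not been determined.

\subsection{The truth lemma}

Our first result removes the additional hypotheses from \cite[Theorem 1.5]{HKLNS}. It answers \cite[Question 10.5]{HKLNS}, which asks for a forcing that fails the truth lemma over every model, and \cite[Question 10.6]{HKLNS}, which asks whether $\FF$ provably satisfies the truth lemma.

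\begin{theorem}\label{thm:A}
Over every countable transitive model of $\ZF^-$, Friedman's forcing $\FF$ fails the truth lemma for \eqf.
\end{theorem}

The proof extends to an exact result for models with arbitrary collections of classes. Here $\ETR_{<\On}$ states that every elementary recursion whose length is an ordinal has a solution; see Section \ref{sec:etr}.

\begin{theorem}\label{thm:B}
Let $\MM=\langle M,\C\rangle$ be a countable transitive model of $\GB^-$.
\begin{enumerate}
\item The following are equivalent over $\MM$.
\begin{enumerate}
\item Every notion of class forcing satisfies the truth lemma for \eqf.
\item Every notion of class forcing satisfies the truth lemma for all $\Sigma_1$-formulae.
\item $\ETR_{<\On}$.
\end{enumerate}
\item The following are equivalent over $\MM$.
\begin{enumerate}
\item Every notion of class forcing satisfies the truth lemma for all $\Pi_1$-formulae.
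\item Every notion of class forcing satisfies the forcing theorem.
\item $\ETR_\On$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The new implications are those from (a) to (c). Those from (c) to (b) are standard, and in the presence of power set and choice the equivalence of (2b) and (2c) is due to \cite{GHHSW}. The definability lemma for atomic formulae implies the definability lemma for all formulae \cite[Theorem 4.3]{HKLNS}. By Theorem \ref{thm:B} and Remark \ref{rem:sep}, the corresponding statement for the truth lemma is false.

The idea of the proof is to look for a generic enumeration of $M$ that never catches up with itself: at every finite stage, it has listed a true existential statement but no witness for it. No condition can force this behaviour. If no such generic enumeration exists, then some dense class in $\C$ prevents it. This class provides bounds for witnesses, and from such bounds one can define the solution of a recursion.

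We next determine which forcings give rise to counterexamples. As in \cite{HKS}, we say that $\PP$ \emph{densely} has a property if every notion of class forcing that contains a copy of $\PP$ as a dense suborder has it. A \emph{hierarchy} is a continuous increasing sequence $\langle M_\alpha\mid\alpha\in\On^M\rangle\in\C$ of elements of $M$ whose union is $M$.

\begin{theorem}\label{thm:C}
Let $\MM$ be a countable transitive model of $\GB^-$ that has a hierarchy and in which every set can be well-ordered. Let $\PP$ be a notion of class forcing for $\MM$.
\begin{enumerate}
\item $\PP$ densely satisfies the truth lemma for \eqf\ if and only if $\PP$ is pretame or $\ETR_{<\On}$ holds.
\item $\PP$ densely satisfies the truth lemma if and only if it densely satisfies the forcing theorem, if and only if $\PP$ is pretame or $\ETR_\On$ holds.
\end{enumerate}
In particular, over any countable transitive model of $\ZFC$, a definable forcing is pretame if and only if it densely satisfies the truth lemma for \eqf.
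\end{theorem}

This strengthens the characterization from \cite{HKS} quoted above in three ways. It produces failures of the truth lemma, it needs no global well-order, and it replaces the absence of a truth predicate by the optimal hypothesis. The axiom of choice cannot be omitted (Example \ref{ex:choice}).

\subsection{Definability and amenability}

Call $Q\subseteq M$ a \emph{$\Pi^1_1$-subset} of $M$ if there is a first-order formula $\theta$, with parameters in $M$, such that $x\in Q$ if and only if $\langle M,\in,U\rangle\models\theta(x)$ for all $U\subseteq M$ in $\V$. The next result identifies the complexity of the forcing relation, and it turns the sufficient condition for non-amenability in \cite[Theorem 1.4]{HKLNS} into an exact one.

\begin{theorem}\label{thm:D}
Let $M$ be a countable transitive model of $\ZF^-$. The forcing relation of any definable forcing for any formula of set theory is a $\Pi^1_1$-subset of $M$. Every $\Pi^1_1$-subset of $M$ is the preimage, under a definable function, of the forcing relation of $\FF$ for \eqf. Hence the following are equivalent.
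\begin{enumerate}
\item The forcing relation of $\FF$ for \eqf\ is amenable.
\item The forcing relations of all definable forcings for all formulae of set theory are amenable.
\item $Q\cap a\in M$ for every $\Pi^1_1$-subset $Q$ of $M$ and every $a\in M$.
\end{enumerate}
\end{theorem}

Finally, the equivalence between the truth lemma and the definability lemma in Theorem \ref{thm:B} does not hold for one forcing at a time.

\begin{theorem}\label{thm:E}
Over every countable transitive model $M$ of $\ZF^-$ there is a definable forcing that satisfies the truth lemma for all formulae and fails the definability lemma for \eqf. If the theory of $M$ is not an element of $M$, then its forcing relation for \eqf\ is not amenable.
\end{theorem}

Granted a countable transitive model of $\ZFC$ with an inaccessible cardinal, these two theorems answer both parts of \cite[Question 10.4]{HKLNS} negatively (Corollary \ref{cor:amen}).

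\section{The general setting}

We work in a model $\V$ of $\ZFC$ and fix a countable transitive model $\MM=\langle M,\C\rangle$ of $\GB^-$. Thus $\C$ is a countable collection of subsets of $M$ that is closed under first-order definability, and $M$ satisfies $\ZF^-$ with members of $\C$ allowed in Separation and Collection. Definitions may always use set parameters. The first-order setting is the case $\C=\Def(M)$. From now on $\On$ and $\LL$ mean $\On^M$ and $\LL^M$. We often use that a set-valued recursion along a set-like well-founded relation, with relation and rule in $\C$, defines a function in $\C$.

A \emph{notion of class forcing} is a preorder $\PP\in\C$ with a largest element $\one$. A subset of $\PP$ is \emph{open} if it is closed downwards. Generic filters meet all dense subsets that lie in $\C$. If $\PP$ is a dense suborder of $\QQ$, then $G\mapsto G\cap\PP$ is a bijection between the generic filters on $\QQ$ and those on $\PP$. As in \cite[Definition 4.1]{HKLNS}, ``all formulae'' includes formulae with finitely many predicates interpreted by names in $\C$. The terms $\Delta_0$, $\Sigma_1$ and $\Pi_1$ always refer to the pure language of set theory.

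\begin{theorem}[{\cite[Theorem 4.3]{HKLNS}}]\label{thm:cite}
A notion of class forcing that satisfies the definability lemma for \eqf\ satisfies the forcing theorem for all formulae.
\end{theorem}

\begin{definition}
The \emph{events} of $\PP$ are the infinitary propositional formulae in $M$ that are built from the atoms ``$p\in\dot G$'', for $p\in\PP$, by negation and by disjunction of families that lie in $M$. Other connectives are abbreviations. We write $G\models\chi$ if $\chi$ is true when $\dot G$ is interpreted as $G$, and $p\Vdash\chi$ if $G\models\chi$ for all generic $G\ni p$.
\end{definition}

Part (2) of the next lemma is contained in \cite[Lemma 5.2]{HKLNS}; we recall the argument. Let $\op(\sigma,\tau)$ be the canonical name for $\langle\sigma^G,\tau^G\rangle$, and let $x^\bullet=x\times\{\one\}$ for a set $x$ of names.

\begin{lemma}\label{lem:events}
\leavevmode
\begin{enumerate}
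\item For every $\Delta_0$-formula $\psi$, a function in $\C$ assigns to names $\vec\sigma$ an event that a generic filter $G$ satisfies if and only if $M[G]\models\psi(\vec\sigma^G)$.
\item A function in $\C$ assigns to each event $\chi$ names $\nu_\chi,\mu_\chi$ such that a generic filter $G$ satisfies $\chi$ if and only if $\nu_\chi^G=\mu_\chi^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translate $\exists v\in\tau\,\theta(v)$ as $\bigvee_{\langle\rho,r\rangle\in\tau}(r\in\dot G\wedge\theta(\rho))$. Translate $\sigma\in\tau$ as $\exists v\in\tau\,(v=\sigma)$, and $\sigma=\tau$ by extensionality, using recursion on names.

(2) We recursively express both $\chi$ and $\neg\chi$ by equations. The atom $p\in\dot G$ is expressed by $\{\langle\emptyset,p\rangle\}=\{\emptyset\}^\bullet$, and its negation by $\{\langle\emptyset,p\rangle\}=\emptyset$. It remains to express conjunctions and disjunctions of equations $\nu_i=\mu_i$, for $i\in I$. Put $a_i=\op(\check i,\nu_i)$ and $b_i=\op(\check i,\mu_i)$. The conjunction is expressed by $\{a_i\mid i\in I\}^\bullet=\{b_i\mid i\in I\}^\bullet$. Let
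\[
\pi=\{a_j,b_j\mid j\in I\}^\bullet,\qquad \pi_i=(\{a_j\mid j\in I\}\cup\{b_j\mid j\neq i\})^\bullet .
\]
Then $\pi_i^G=\pi^G$ if and only if $\nu_i^G=\mu_i^G$. So the disjunction is expressed by $\{\pi_i\mid i\in I\}^\bullet=(\{\pi_i\mid i\in I\}\cup\{\pi\})^\bullet$.
\end{proof}

\section{Some notions of class forcing}

We first describe a variant of the method of adding suprema from \cite[Section 9]{HKLNS} and \cite{HKS}. Let $\PP$ be a notion of class forcing, let $J\in M$, and let $\langle X_j\mid j\in J\rangle\in\C$ be a family of open subsets of $\PP$. After replacing $\PP$ by a copy if necessary, add a new element $\sup X_j$ for each $j$ with $X_j\ne\emptyset$. Put $(\sup X_j){\downarrow}=X_j$, and $q{\downarrow}=\{r\in\PP\mid r\le q\}$ for $q\in\PP$. Order the enlarged class $\QQ$ by letting $r\le r'$ if $r{\downarrow}\subseteq r'{\downarrow}$.

Then $\PP$ is a dense suborder of $\QQ$. A generic filter on $\QQ$ contains $\sup X_j$ if and only if it meets $X_j$, because $X_j$ is dense below $\sup X_j$. Hence ``$\dot G$ meets $X_j$'' is an event of $\QQ$, namely the empty disjunction if $X_j=\emptyset$. We say that $\QQ$ arises by \emph{adding suprema} for the classes $X_j$.

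\begin{definition}[Friedman; see {\cite[Definition 2.4]{HKLNS}}]
A condition in $\FF$ is a triple $p=\langle d_p,e_p,f_p\rangle$, where $e_p$ is an acyclic relation on a finite set $d_p\subseteq\omega$, and $f_p$ is either empty or an isomorphic embedding of $\langle d_p,e_p\rangle$ into $\langle M,\in\rangle$. We let $p\le q$ if $\langle d_q,e_q\rangle$ is a substructure of $\langle d_p,e_p\rangle$ and $f_q\subseteq f_p$.
\end{definition}

For $A\in\C$, let $\FF_A$ arise from $\FF$ by adding suprema for the classes $\{p\mid n\in\dom f_p,\ f_p(n)\in A\}$, for $n\in\omega$. This is a version of the forcing of the same name in \cite{GHHSW}. It is definable over $\langle M,\in,A\rangle$, and $\FF_\emptyset=\FF$.

Let $\TT$ be the tree of finite injective sequences from $M$. We identify $s\in\TT$ with the condition $p$ that has $d_p=\dom s$ and $f_p=s$. The conditions with $\dom f_p=d_p$ are dense in $\FF$ by \cite[Lemma 2.5]{HKLNS}, so $\TT$ is dense in $\FF_A$. For generic $G$, the function $g=\bigcup(G\cap\TT)$ is a bijection from $\omega$ onto $M$. For $i\ne j$, we have $g(i)\in g(j)$ if and only if $\langle\{i,j\},\{\langle i,j\rangle\},\emptyset\rangle\in G$. Thus the statements ``$g(i)\in g(j)$'' and ``$g(i)\in A$'' are expressed by families of events that lie in $M$.

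\section{Elementary transfinite recursion}\label{sec:etr}

\begin{definition}
Let $N$ be $M$ or $\LL$, and let $A\subseteq N$. A \emph{recursion over $\langle N,\in,A\rangle$} is a first-order formula $\varphi(v_0,v_1)$ in the language of this structure, with parameters in $N$ and with one further unary predicate $\dot S$. Its \emph{solution} is the unique $S\subseteq\On\times N$ in $\V$ whose slices satisfy
\[
S_\beta=\{x\in N\mid\langle N,\in,A,S\res\beta\rangle\models\varphi(x,\beta)\},\qquad\text{where }S\res\beta=S\cap(\beta\times N).
\]
For $\lambda\le\On$ and $A\in\C$, $\ETR_\lambda(A)$ states that $S\res\lambda\in\C$ for the solution $S$ of every recursion over $\langle M,\in,A\rangle$, and $\ETR_{<\On}(A)$ states this for all $\lambda<\On$. If $A$ is omitted, all $A\in\C$ are meant.
\end{definition}

These are the principles considered in \cite{GHHSW}. Allowing $\varphi$ to mention the stage $\beta$ makes no difference, since one can keep a marker in each slice. The following direction is standard.

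\begin{lemma}\label{lem:positive}
Let $A\in\C$, and let $\PP$ be definable over $\langle M,\in,A\rangle$. If $\ETR_{<\On}(A)$ holds, then $\PP$ satisfies the truth lemma for all $\Sigma_1$-formulae. If $\ETR_\On(A)$ holds, then $\PP$ satisfies the forcing theorem.
\end{lemma}

\begin{proof}
Assign an open set $[\chi]\subseteq\PP$ to every event $\chi$ by
\[
[p\in\dot G]=\{q\mid q\le p\},\qquad \Big[\bigvee_i\chi_i\Big]=\bigcup_i[\chi_i],\qquad [\neg\chi]=\{q\mid\forall r\le q\ r\notin[\chi]\}.
\]
This is a recursion over $\langle M,\in,A\rangle$ that treats the events of rank $\beta$ at stage $\beta$. If $\ETR_{<\On}(A)$ holds, then each $[\chi]$ is in $\C$. By induction, a generic filter then satisfies $\chi$ if and only if it meets $[\chi]$; for negations, use that $[\chi]\cup[\neg\chi]\in\C$ is dense and that no filter meets both parts. So every event satisfied by a generic filter is forced by one of its elements. By Lemma \ref{lem:events}, the truth lemma holds for $\Delta_0$-formulae. It extends to $\Sigma_1$-formulae by choosing names for witnesses.

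Moreover, $p\Vdash\chi$ if and only if no $q\le p$ lies in $[\neg\chi]$. Under $\ETR_\On(A)$ this relation between $p$ and $\chi$ is in $\C$. Now apply Lemma \ref{lem:events} and Theorem \ref{thm:cite}.
\end{proof}

\begin{notation}
Let $A\in\C$, and let $\varphi$ be a recursion over $\langle M,\in,A\rangle$ with solution $S$. We write $\varphi$ using $\neg,\wedge,\exists$, with $\dot S$ applied to variables only. An \emph{instance} is a triple $c=\langle\beta,\psi,a\rangle$, where $\beta\in\On$, $\psi$ is a subformula of $\varphi$, and $a$ assigns elements of $M$ to the free variables of $\psi$. We code $c$ as the Kuratowski pair $\langle\beta,\langle\psi,a\rangle\rangle$, so that no instance is a singleton. The \emph{level} of $c$ is $\beta$, and its \emph{rank} is $\omega\cdot\beta$ plus the length of $\psi$. We call $c$ \emph{true} if $\langle M,\in,A,S\res\beta\rangle\models\psi[a]$.

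If $\psi$ is $\exists v\,\theta$, then $c$ is \emph{existential}. In this case $c(x)$ is the instance of $\theta$ of level $\beta$ obtained from $a$ by assigning $x$ to $v$, and $x$ is a \emph{witness} for $c$ if $c(x)$ is true.

All other instances are \emph{simple}. The truth value of a simple instance is computed, by a rule in $\C$, from the truth values of at most two instances of smaller rank, its \emph{predecessors}. For negations and conjunctions these are the obvious ones. If $\psi$ is $\dot S(v)$ and $a(v)=\langle\gamma,x\rangle$ with $\gamma<\beta$, the predecessor is the instance $\varphi(x,\gamma)$ of level $\gamma$. The remaining atomic instances have no predecessors.
\end{notation}

The next lemma says that bounds for witnesses suffice to solve a recursion. It is an analogue of the classical fact that a hyperarithmetic set is computable from every sufficiently fast-growing function (see \cite{Sol}). The use of set-sized certificates in its proof follows Stanley's proof that pretameness implies the forcing theorem, as presented in \cite[Theorem 2.4]{HKS}.

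\begin{lemma}\label{lem:bound}
Let $\lambda\le\On$. Suppose that $B\in\C$ is a relation such that for every existential instance $c$ of level below $\lambda$,
\begin{enumerate}
\item there is $b\in M$ with $B(c,b)$, and
\item if $c$ is true and $B(c,b)$ holds, then $b$ contains a witness for $c$.
\end{enumerate}
Then $S\res\lambda\in\C$.
\end{lemma}

\begin{proof}
A \emph{certificate} is a function $e\in M$ from a set of instances of level below $\lambda$ to $2$ with the following properties for each $c\in\dom e$.
\begin{itemize}
\item If $c$ is simple, then its predecessors lie in $\dom e$, and $e(c)$ is computed from their values by the rule above.
\item If $c$ is existential, then there is $b$ with $B(c,b)$ such that $c(x)\in\dom e$ for all $x\in b$, and such that $e(c)=1$ if and only if $e(c(x))=1$ for some $x\in b$.
\end{itemize}
The class of certificates is in $\C$. By (2) and induction on rank, certificates assign correct truth values. Therefore the union of any set of certificates in $M$ is a certificate.

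Every instance $c$ of level below $\lambda$ lies in the domain of a certificate, again by induction on rank. Indeed, if $c$ is existential, pick $b$ as in (1). By Collection and Separation there is a set of certificates in $M$ whose domains cover $\{c(x)\mid x\in b\}$. Take its union and add the correct value at $c$. If $c$ is simple, do the same with its predecessors.

So for $\beta<\lambda$, we have $x\in S_\beta$ if and only if some certificate assigns $1$ to the instance $\varphi(x,\beta)$ of level $\beta$.
\end{proof}

\section{Copies of the ground model}

In \cite[Section 7]{HKLNS} and \cite{GHHSW}, statements about the ground model are translated into events by means of a generic copy of that model. We need this device in a slightly more general form. Let $N$ be $M$ or $\LL$, let $A\subseteq N$, and let $p$ be a condition in a notion of class forcing $\PP$. Suppose that $I\in M$, and that for every generic $G\ni p$ we are given a surjection $F_G\colon I\to N$ in $\V$.

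\begin{definition}
A relation $U_G\subseteq N^k$, which may depend on $G$, is \emph{visible} if there is a family $\langle\chi_{\vec\imath}\mid\vec\imath\in I^k\rangle\in M$ of events such that for all generic $G\ni p$ and all $\vec\imath\in I^k$,
\[
G\models\chi_{\vec\imath}\iff\langle F_G(i_0),\dots,F_G(i_{k-1})\rangle\in U_G.
\]
For $k=0$ this means that a statement about $G$ is expressed by a single event. We call $F$ a \emph{copy of $\langle N,\in,A\rangle$ below $p$} if $\in$ and $A$ are visible.
\end{definition}

\begin{lemma}\label{lem:visible}
Let $F$ be a copy of $\langle N,\in,A\rangle$ below $p$.
\begin{enumerate}
\item Any relation defined over $N$ by a fixed first-order formula, from finitely many visible relations and parameters in $N$, is visible. Its events are obtained from the given events and the parameters by a function in $\C$.
\item If $S$ is the solution of a recursion over $\langle N,\in,A\rangle$, then $S\res\beta$ is visible for every $\beta\in\On$. Its events are obtained from $\beta$ by a function in $\C$.
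\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varepsilon_{i,j}$ express $F_G(i)\in F_G(j)$. Since $F_G$ maps onto a transitive set, $F_G(i)=F_G(j)$ is expressed by $\bigwedge_{k\in I}(\varepsilon_{k,i}\leftrightarrow\varepsilon_{k,j})$. For $x\in N$, the statement $F_G(i)=x$ is expressed by the recursively defined event
\[
\delta_{x,i}=\bigwedge_{j\in I}\Big(\varepsilon_{j,i}\leftrightarrow\bigvee_{y\in x}\delta_{y,j}\Big).
\]
This takes care of equality and of parameters. Existential quantifiers become disjunctions over $I$.

(2) By recursion on $\beta$ we define a family $\langle\sigma_{\beta,i}\mid i\in I\rangle\in M$ of events for $S_\beta$. Given the families for all $\gamma<\beta$, the statement $F_G(i)\in S\res\beta$ is expressed by
\[
\bigvee_{\gamma<\beta}\ \bigvee_{j\in I}\big(\text{``}F_G(i)=\langle\gamma,F_G(j)\rangle\text{''}\wedge\sigma_{\gamma,j}\big),
\]
where the event in quotation marks is provided by (1). Another application of (1) yields the events $\sigma_{\beta,i}$. This is a set-valued recursion whose rule is in $\C$.
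\end{proof}

Note that (2) does not require $S\res\beta$ to be in $\C$.

\begin{example}\label{ex:copy}
For $\FF_A$, the generic bijection $F_G=g$ is a copy of $\langle M,\in,A\rangle$ below any condition. The graph of $g$ is itself a visible relation on $M$, since $\langle g(i),g(j)\rangle\in g$ if and only if $g(i)=j$.
\end{example}

\begin{definition}
A set $K\subseteq N$ is \emph{generated over $\langle N,\in,A\rangle$} if
\[
K=\bigcup_{\beta\in Z}\{y\in N\mid\langle N,\in,A,S\res\beta\rangle\models\theta(y,\beta)\},
\]
where $S$ is the solution of a recursion over $\langle N,\in,A\rangle$, $\theta$ is a first-order formula with parameters in $N$, and $Z$ is either $\On$ or a set of ordinals in $M$. If $Z\in M$, then $K$ is \emph{boundedly generated}.
\end{definition}

All our failures of the truth lemma come from the following criterion.

\begin{lemma}\label{lem:criterion}
Let $F$ be a copy of $\langle N,\in,A\rangle$ below $p$, let $Y_G\subseteq N$ be visible, and let $K$ be generated over $\langle N,\in,A\rangle$. Suppose that
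\begin{enumerate}
\item[(a)] $Y_G\cap K=\emptyset$ for some generic $G\ni p$, and
\item[(b)] every $q\le p$ lies in a generic filter $G$ with $Y_G\cap K\ne\emptyset$.
\end{enumerate}
Then $\PP$ fails the truth lemma for some $\Pi_1$-formula. If $K$ is boundedly generated, then $\PP$ fails the truth lemma for \eqf.
\end{lemma}

\begin{proof}
It suffices to find a formula $\psi$ of the required form and names $\vec\sigma$ such that, for generic $G\ni p$, $M[G]\models\psi(\vec\sigma^G)$ if and only if $Y_G\cap K=\emptyset$. For if $G$ is as in (a) and some element of $G$ forced $\psi(\vec\sigma)$, then some $q\le p$ would force it, contrary to (b).

If $Z\in M$, then by Lemma \ref{lem:visible} the statement $Y_G\cap K=\emptyset$ is expressed by a conjunction of events indexed by $Z$. By Lemma \ref{lem:events} it is expressed by an equation.

Suppose that $Z=\On$. Since $M[G]$ need not satisfy any form of Separation, we work with codes for relations on $I$. Say that $u$ \emph{codes} the relation
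\[
u^*=\{\vec\imath\in I^k\mid\exists x\ \langle\vec\imath,\langle x,x\rangle\rangle\in u\}.
\]
Membership in $u^*$ is $\Delta_0$ in $u$ and $I$. If $U_G$ is visible via the events $\chi_{\vec\imath}$, then the canonical name for the set of all $\langle\vec\imath,\langle\nu_{\chi_{\vec\imath}}^G,\mu_{\chi_{\vec\imath}}^G\rangle\rangle$ is a name in $M$ for a code of the preimage of $U_G$ under $F_G$.

Now $Y_G\cap K\ne\emptyset$ if and only if there is $U\subseteq N$ such that $\langle N,\in,A,Y_G,U\rangle$ satisfies the following first-order statement $(*)$: there is an ordinal $\beta$ such that $U\subseteq\beta\times N$, $U$ obeys the recursion at all stages below $\beta$, and $\theta(y,\beta)$ holds for some $y\in Y_G$ when $\dot S$ is read as $U$. Any such $U$ equals some $S\res\beta$, which is visible. Hence $Y_G\cap K\ne\emptyset$ if and only if there is $u\in M[G]$ such that $U=F_G[u^*]$ satisfies $(*)$.

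Pull $(*)$ back along $F_G$. Quantifiers then range over $I$, the relations $=$, $\in$, $A$ and $Y_G$ are read off from four codes with fixed names, and $F_G(i)\in U$ becomes $\exists j\in I\,(j\in u^*\wedge F_G(j)=F_G(i))$. The result is a $\Delta_0$-formula in $u$, $I$ and these codes, and it is absolute for the transitive set $M[G]$. So $Y_G\cap K=\emptyset$ is expressed in $M[G]$ by a $\Pi_1$-formula.
\end{proof}

\section{Failures of the truth lemma}

\begin{theorem}\label{thm:failure}
Let $A\in\C$ and $\lambda\le\On$, and suppose that $\ETR_\lambda(A)$ fails. Then $\FF_A$ fails the truth lemma for some $\Pi_1$-formula. If $\lambda<\On$, then it fails the truth lemma for \eqf. The generic filter witnessing the failure can be chosen to contain any given condition.
\end{theorem}

\begin{proof}
Fix a recursion over $\langle M,\in,A\rangle$ whose solution $S$ satisfies $S\res\lambda\notin\C$, and fix $p\in\TT$. Let $K$ consist of all finite $y\subseteq M$ with the following property: every true existential instance $c\in y$ of level below $\lambda$ has a witness $x$ with $\{x\}\in y$.

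The recursion has only finitely many subformulae, so truth for instances of level at most $\beta$ is definable over $\langle M,\in,A,S\res\beta\rangle$, uniformly in $\beta$. For $\beta<\lambda$, this structure therefore uniformly defines the set of those $y\in K$ in which all instances of level below $\lambda$ have level at most $\beta$. The union of these sets is $K$. Thus $K$ is generated over $\langle M,\in,A\rangle$, and boundedly so if $\lambda<\On$. By Example \ref{ex:copy} and Lemma \ref{lem:visible}, the set
\[
Y_G=\{\ran(g\res n)\mid n>|p|\}
\]
is visible. We verify the hypotheses of Lemma \ref{lem:criterion}.

For (b), let $q\le p$; we may assume that $q\in\TT$ and $|q|>|p|$. For each true existential instance in $\ran q$, choose a witness $x$ and append $\{x\}$ to the sequence, unless it has been listed already. Singletons are not instances, so the resulting $t\le q$ has $\ran t\in K$. Any generic filter containing $t$ is as required.

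For (a), call $s\in\TT$ \emph{slow} if $p\subseteq s$ and $\ran(s\res n)\notin K$ whenever $|p|<n\le|s|$. Then $p$ is slow. We claim that every slow $s$ has a slow extension in every dense $D\subseteq\TT$ with $D\in\C$. Suppose that $s$ and $D$ form a counterexample, and define $B\in\C$ by
\[
B(c,b)\iff\exists t\in D\ \Big[s\subseteq t\ \wedge\ c\in\ran\big(t\res(|s|+1)\big)\ \wedge\ b=\bigcup\ran t\Big].
\]
Let $c$ be an existential instance of level below $\lambda$. There is $b$ with $B(c,b)$: if $c\in\ran s$, extend $s$ to an element of $D$, and otherwise extend $s^\frown\langle c\rangle$. Next, suppose that $c$ is true and that $t$ witnesses $B(c,b)$. Since $s$ is slow and $t$ is not, there is $n$ with $|s|<n\le|t|$ and $\ran(t\res n)\in K$. This set contains $c$, so it contains $\{x\}$ for some witness $x$ for $c$. Hence $x\in b$. Lemma \ref{lem:bound} now yields $S\res\lambda\in\C$, a contradiction.

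Since $\C$ is countable, the claim provides a descending sequence of slow conditions that generates a generic filter $G$. This filter satisfies $Y_G\cap K=\emptyset$.
\end{proof}

Combining this with Lemma \ref{lem:positive} gives a local form of the main result.

\begin{corollary}\label{cor:local}
Let $A\in\C$.
\begin{enumerate}
\item $\FF_A$ satisfies the truth lemma for \eqf\ if and only if $\ETR_{<\On}(A)$ holds, if and only if all forcings definable over $\langle M,\in,A\rangle$ satisfy the truth lemma for all $\Sigma_1$-formulae.
\item $\FF_A$ satisfies the truth lemma for all $\Pi_1$-formulae if and only if $\ETR_\On(A)$ holds, if and only if all forcings definable over $\langle M,\in,A\rangle$ satisfy the forcing theorem.\qed
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorem \ref{thm:B} follows from Corollary \ref{cor:local} by letting $A$ range over $\C$. The satisfaction relation of $\langle M,\in\rangle$ is computed by a recursion of length $\omega$, so $\ETR_\omega(\emptyset)$ fails in $\langle M,\Def(M)\rangle$ by Tarski's theorem. Since $\FF_\emptyset=\FF$, Theorem \ref{thm:A} follows from Theorem \ref{thm:failure}.
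\end{proof}

\begin{remark}\label{rem:sep}
The two principles in Theorem \ref{thm:B} are known to differ \cite{GHHSW}, and a standard construction separates them over transitive models. Suppose that $\MM\models\ETR_{<\On}$. Let $T$ be the iterated truth predicate, whose slice $T_\beta$ is the satisfaction relation of $\langle M,\in,T\res\beta\rangle$. It is computed by a recursion that spends $\omega$ stages on each slice. Let $\mathcal D\subseteq\C$ consist of the classes definable from some $T\res\alpha$ with $\alpha\in\On$. Then $\langle M,\mathcal D\rangle\models\GB^-$, and $\ETR_\On$ fails there because $T\notin\mathcal D$.

On the other hand, let $S$ solve a recursion whose class parameter is definable from $T\res\alpha$. In $M$, one can recursively write down formulae $\theta_\gamma$ with parameters that define $S_\gamma$ from $T\res(\alpha+\gamma)$, because $S\res\gamma$ is definable from $T\res(\alpha+\gamma)$ and the parameter $\langle\theta_\delta\mid\delta<\gamma\rangle$. So $\ETR_{<\On}$ holds in $\langle M,\mathcal D\rangle$. Over this model every class forcing satisfies the truth lemma for all $\Sigma_1$-formulae, while $\FF$ fails it for a $\Pi_1$-formula.
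\end{remark}

\section{Pretameness}

Recall from \cite{Fri00} that $\PP$ is \emph{pretame} if for every $p\in\PP$, every $J\in M$ and every family $\langle D_i\mid i\in J\rangle\in\C$ of dense classes, there are $q\le p$ and $\langle d_i\mid i\in J\rangle\in M$ such that each $d_i\subseteq D_i$ is predense below $q$. By a theorem of Stanley, pretame forcings satisfy the forcing theorem over countable transitive models of $\GB^-$ \cite[Theorem 2.4]{HKS}.\footnote{The paper \cite{HKS} works with separative partial orders. In the presence of a hierarchy one can pass to separative quotients \cite[Section 5]{HKLNS}. This affects neither pretameness nor the truth and definability lemmas, so the results of this section hold under either convention.}

In this section, up to Example \ref{ex:choice}, we assume that $\MM$ has a hierarchy $\langle M_\alpha\mid\alpha\in\On\rangle$ and that every set can be well-ordered in $M$. By taking transitive closures, we may assume that each $M_\alpha$ is transitive.

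Without global choice, our argument provides a generic copy of $\LL$ but not one of $M$. We therefore first transfer a failure of $\ETR$ to the ordinals. The class $O_0$ used for this is modelled on the stability predicate of Friedman \cite{Fri12}.

\begin{lemma}\label{lem:sparse}
Suppose that $\ETR_\On$ fails, and let $\lambda\le\On$ be least such that $\ETR_\lambda$ fails. Let $\beta_0\in\On$, and let $m\colon\On\to\On$ be a nondecreasing function in $\C$ with $m(\alpha)\ge\alpha$ for all $\alpha$. Then there are $K\subseteq\On\setminus(\beta_0+1)$ in $\V$ and $O\subseteq\LL$ in $\C$ such that
\begin{enumerate}
\item $[\alpha,m(\alpha)]\subseteq K$ for unboundedly many $\alpha\in\On$,
\item for every $k\colon\On\to\On$ in $\C$ there is $\alpha$ with $[\alpha,k(\alpha)]\cap K=\emptyset$, and
\item $K$ is generated over $\langle\LL,\in,O\rangle$, and boundedly so if $\lambda<\On$.
\end{enumerate}
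\end{lemma}

\begin{proof}
Fix a recursion whose solution $S$ satisfies $S\res\lambda\notin\C$. An instance is \emph{over $M_\alpha$} if its assignment takes values in $M_\alpha$. By transitivity, predecessors of simple instances over $M_\alpha$ are again over $M_\alpha$. Define \emph{$\alpha$-truth} for instances over $M_\alpha$ by recursion on rank. For simple instances use the same rule as for truth, and call an existential instance $c$ $\alpha$-true if $c(x)$ is $\alpha$-true for some $x\in M_\alpha$. This recursion is set-like, so the relation ``$c$ is $\alpha$-true'' is in $\C$.

Let $O_0\in\C$ consist of all triples $\langle\gamma,\alpha,\beta\rangle$ with $\alpha\le\beta$ such that $\alpha$-truth and $\beta$-truth agree on the instances over $M_\alpha$ of rank below $\gamma$. For $\gamma<\omega\cdot\lambda$, let $C_\gamma$ consist of all $\alpha$ such that $\alpha$-truth and truth agree on the instances over $M_\alpha$ of rank below $\gamma$.

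Each $C_\gamma$ is unbounded. Indeed, truth for instances of rank below $\gamma$ is in $\C$, by the minimality of $\lambda$. Given $\alpha_0$, we can therefore use Collection to let $\alpha_{n+1}>\alpha_n$ be least such that all true existential instances over $M_{\alpha_n}$ of rank below $\gamma$ have witnesses in $M_{\alpha_{n+1}}$. Then $\sup_n\alpha_n\in C_\gamma$, by continuity of the hierarchy and induction on rank.

We have $C_0=\On$, and $C_\gamma=\bigcap_{\delta<\gamma}C_\delta$ for limit $\gamma$. We claim that
\begin{equation}\label{eq:clubs}
\alpha\in C_{\gamma+1}\iff\alpha\in C_\gamma\ \wedge\ \forall\beta\in C_\gamma\setminus\alpha\ \ \langle\gamma+1,\alpha,\beta\rangle\in O_0.
\end{equation}
Let $\alpha\le\beta$ be in $C_\gamma$, and let $c$ be an instance over $M_\alpha$ of rank $\gamma$. If $c$ is simple, then $\alpha$-truth, $\beta$-truth and truth agree on $c$. If $c$ is existential, then $\alpha$-truth of $c$ implies $\beta$-truth, which implies truth. Moreover, if $c$ is existential and true, then it is $\beta$-true for all sufficiently large $\beta\in C_\gamma$. These observations give \eqref{eq:clubs}.

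Let $O\subseteq\LL$ code $O_0$ and the graph of $m$. By the above, the sets $C_\gamma$ for $\gamma<\omega\cdot\lambda$ are the first slices of the solution $C'$ of a recursion over $\langle\LL,\in,O\rangle$.

Let $\xi\mapsto\langle\gamma_\xi,\eta_\xi\rangle$ be G\"odel's enumeration of the pairs of ordinals, so that $\gamma_\xi\le\xi$. Define $w(\xi)=\min(C_{\gamma_\xi}\setminus\eta_\xi)$ if $\gamma_\xi<\omega\cdot\lambda$, and $w(\xi)=0$ otherwise. Then
\begin{equation}\label{eq:dom}
\text{no function $h\colon\On\to\On$ in $\C$ satisfies $w(\xi)\le h(\xi)$ for all $\xi$.}
\end{equation}
For given such $h$, let $B(c,b)$ hold if $b=M_{h(\xi)}$ for some $\xi$ such that $c$ is over $M_{\eta_\xi}$ and $\gamma_\xi$ is the successor of the rank of $c$. Such $\xi$ always exists. If $c$ is true, existential and of level below $\lambda$, then it has a witness in $M_{w(\xi)}\subseteq b$. So Lemma \ref{lem:bound} would give $S\res\lambda\in\C$.

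In particular, $w$ is unbounded. Call $\xi$ a \emph{record} if $w(\xi)>\beta_0$ and $w(\xi)>w(\zeta)$ for all $\zeta<\xi$, and let
\[
K=\bigcup\{[w(\xi),m(w(\xi))]\mid\xi\text{ is a record}\}.
\]
The values of $w$ at records are unbounded, which gives (1). If $\lambda<\On$, then $K$ is definable over $\langle\LL,\in,O,C'\res\omega\cdot\lambda\rangle$. If $\lambda=\On$, then the part of $K$ contributed by the records below $\beta$ is definable over $\langle\LL,\in,O,C'\res\beta\rangle$, uniformly in $\beta$. This gives (3).

Suppose that (2) fails for $k$, and put $k'(\beta)=k(m(\beta)+1)$. For every $\beta$, there is a record $\zeta$ such that $[w(\zeta),m(w(\zeta))]$ meets $[m(\beta)+1,k'(\beta)]$. Since $m$ is nondecreasing, this implies $\beta<w(\zeta)\le k'(\beta)$. Define $h\in\C$ recursively by $h(\xi)=k'(\sup_{\xi'<\xi}h(\xi'))$. We show by induction that $w(\xi)\le h(\xi)$. Let $\beta=\sup_{\xi'<\xi}h(\xi')$, and take $\zeta$ as above. Since $w(\xi')\le\beta$ for all $\xi'<\xi$, we have $\zeta\ge\xi$. As $\zeta$ is a record, $w(\xi)\le w(\zeta)\le h(\xi)$. This contradicts \eqref{eq:dom}.
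\end{proof}

The next proof begins with the strategy of \cite{HKS}: obtain a cofinal function from the failure of pretameness, turn it into a surjection, and add suprema. The new step is the construction of a generic function that avoids $K$.

\begin{theorem}\label{thm:nonpretame}
Suppose that $\PP$ is not pretame and that $\ETR_\On$ fails. Then there is a forcing $\QQ$, arising from $\PP$ by adding a set of suprema, that fails the truth lemma for some $\Pi_1$-formula. If $\ETR_{<\On}$ fails, then $\QQ$ fails the truth lemma for \eqf.
\end{theorem}

\begin{proof}
\emph{A cofinal function.} Let $\kappa$ be the least ordinal for which there are $p\in\PP$ and a family $\langle D_i\mid i<\kappa\rangle\in\C$ of dense classes such that there are no $q\le p$ and $\beta\in\On$ with all $D_i\cap M_\beta$ predense below $q$. Such an ordinal exists because $\PP$ is not pretame and sets can be well-ordered. Fix such $p$ and $D_i$. Note that $\kappa$ is a limit ordinal, since one further dense class can be handled by extending $q$ into it.

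For $j<\kappa$ and $q\in\PP$, let $\rho_j(q)$ be the least $\beta$ such that $D_i\cap M_\beta$ is predense below $q$ for all $i\le j$, and let $\rho_j(q)=\infty$ if there is none. This value is nondecreasing in $j$, and it does not increase when $q$ is strengthened. By the minimality of $\kappa$, the conditions $q$ with $\rho_j(q)<\infty$ are dense. Let
\[
X_{j,\beta}=\{q\in\PP\mid\rho_j(r)=\beta\text{ for all }r\le q\}.
\]
For fixed $j$, these classes for $\beta\in\On$ are open and pairwise disjoint. Their union is dense, as one sees by minimizing $\rho_j$ below a given condition. So each generic filter $G$ determines a function $f_G\colon\kappa\to\On$, where $f_G(j)$ is the unique $\beta$ such that $G$ meets $X_{j,\beta}$.

Let $q\le p$. By Collection and the choice of $p$, there is a least $j(q)<\kappa$ with $\rho_{j(q)}(q)=\infty$. Put
\[
b(q)=\sup_{j<j(q)}\rho_j(q)\in\On,\qquad R_q=\{\beta\mid\exists r\le q\ \ r\in X_{j(q),\beta}\}.
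\]
The class $R_q$ is unbounded. For if $R_q\subseteq\beta$, then the conditions $r$ with $\rho_{j(q)}(r)\le\beta$ are dense below $q$, and hence $\rho_{j(q)}(q)\le\beta$. Let $m(\alpha)\ge\alpha$ be least such that $[\alpha,m(\alpha)]$ meets $R_q$ for all $q\le p$ in $M_\alpha$. Then $m\in\C$ is nondecreasing. Let $K$ and $O$ be given by Lemma \ref{lem:sparse} for $m$ and $\beta_0=b(p)$.

\emph{A copy of $\langle\LL,\in,O\rangle$.} Partition $\On$ into consecutive intervals $[\alpha_\nu,m(\alpha_\nu)]$, for $\nu\in\On$. Fix a definable map $e\colon\On\to\LL$ that takes every value unboundedly often, and let $\ell(\beta)=e(\nu)$ for $\beta$ in the $\nu$-th interval. Then $\ell\in\C$. For $q\le p$, the class $R_q$ meets all sufficiently late intervals, so $\ell[R_q]=\LL$. By density, $F_G=\ell\circ f_G$ maps $\kappa$ onto $\LL$ for every generic $G\ni p$.

Let $\QQ$ arise from $\PP$ by adding suprema, for all $i,j<\kappa$, for the three open classes
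\begin{gather*}
\bigcup\{X_{i,\beta}\cap X_{j,\gamma}\mid\ell(\beta)\in\ell(\gamma)\},\qquad
\bigcup\{X_{i,\beta}\mid\ell(\beta)\in O\},\\
\bigcup\{X_{i,\beta}\cap X_{j,\gamma}\mid\ell(\beta)=\gamma\}.
\end{gather*}
We identify the generic filters on $\PP$ and $\QQ$. A generic filter meets these classes if and only if $F_G(i)\in F_G(j)$, $F_G(i)\in O$ and $F_G(i)=f_G(j)$, respectively. Thus for $\QQ$, $F$ is a copy of $\langle\LL,\in,O\rangle$ below $p$, and $Y_G=\ran f_G$ is visible. It remains to verify (a) and (b) of Lemma \ref{lem:criterion}.

For (b), let $q\le p$; we may assume that $q\in\PP$. Choose $\alpha$ with $q\in M_\alpha$ and $[\alpha,m(\alpha)]\subseteq K$. Then $R_q$ meets $K$, so some generic $G\ni q$ has $f_G(j(q))\in K$.

\emph{A generic function that avoids $K$.} Call a condition $s\le p$ in $\PP$ \emph{safe} if there are no $r\le s$, $j<j(s)$ and $\beta\in K$ with $r\in X_{j,\beta}$. Since all elements of $K$ exceed $b(p)$, the condition $p$ is safe.

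Let $s$ be safe and let $D\in\C$ be dense in $\PP$. For $\alpha\in\On$, consider the conditions $t\le s$ in $D$ that lie in $X_{j(s),\beta}$ for some $\beta\ge\alpha$. Such $t$ exist because $R_s$ is unbounded. Let $k(\alpha)$ be the least value of $b(t)$ among them. Then $k\in\C$, so there is $\alpha$ with $[\alpha,k(\alpha)]\cap K=\emptyset$. Fix a corresponding $t$ with $b(t)=k(\alpha)$.

We claim that $t$ is safe. Suppose that $r\le t$, $j<j(t)$ and $r\in X_{j,\beta}$. If $j<j(s)$, then $\beta\notin K$ because $s$ is safe. Otherwise
\[
\alpha\le\rho_{j(s)}(r)\le\rho_j(r)=\beta\le\rho_j(t)\le b(t)=k(\alpha),
\]
and again $\beta\notin K$.

Hence there is a generic filter $G\ni p$ generated by a descending sequence of safe conditions. For each $j<\kappa$, some safe $s\in G$ lies in $X_{j,f_G(j)}$. Then $\rho_j(s)<\infty$, so $j<j(s)$, and therefore $f_G(j)\notin K$. This establishes (a).
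\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $\PP$ is pretame and dense in $\QQ$. Then $\QQ$ is pretame: given dense classes $D_i\subseteq\QQ$, apply pretameness of $\PP$ to the classes of conditions in $\PP$ that lie below some element of $D_i$, and use Collection to return to subsets of the $D_i$. So $\QQ$ satisfies the forcing theorem by Stanley's theorem. The remaining implications follow from Theorems \ref{thm:B} and \ref{thm:nonpretame}. For the last assertion, use the von Neumann hierarchy and the failure of $\ETR_\omega$ in $\langle M,\Def(M)\rangle$.
\end{proof}

\begin{example}\label{ex:choice}
Theorem \ref{thm:C} can fail over models of $\ZF$. Start with a countable transitive model of $\ZFC$ with an inaccessible cardinal $\kappa$. Apply the Jech--Sochor embedding theorem \cite[Theorem 6.1]{Jec} to the basic Fraenkel model, using a forcing of size below $\kappa$. This yields a symmetric extension $W$ with an infinite set $I$ of rank below $\kappa$ such that every relation $R\subseteq I^n$ in $W$ has a finite \emph{support} $E\subseteq I$, meaning that $R$ is invariant under all transpositions of elements of $I\setminus E$. Let $M=\V_\kappa^W$ and $\C=\V_{\kappa+1}^W$. As $\kappa$ is inaccessible in the ambient generic extension, $M\models\ZF$ and $\langle M,\C\rangle\models\GB^-+\ETR_\On$.

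Let $\PP$ consist of the finite partial functions from $I$ to $\On$, ordered by reverse inclusion. The classes $\{q\mid a\in\dom q\}$, for $a\in I$, show that $\PP$ is not pretame over $\langle M,\Def(M)\rangle$.

Let $D\in\C$ be dense. For each finite sequence $\vec\alpha$ of ordinals, consider the set of injective tuples $\vec a$ such that the condition $\vec a\mapsto\vec\alpha$ is in $D$. It has a least finite support $E_{\vec\alpha}$, because finite supports are closed under intersections. The union $E$ of all $E_{\vec\alpha}$ is finite. Otherwise, ordering its elements by their first appearance would split $I$ into two infinite sets in $W$, whereas every subset of $I$ in $W$ is finite or cofinite. So $D$ is invariant under the finite permutations of $I\setminus E$.

If $G$ is generic over $\langle M,\Def(M)\rangle$, then $g=\bigcup G$ is total and takes every ordinal value infinitely often. Extend $g\res E$ to some $q\in D$. A finite permutation of $I\setminus E$ moves $q$ to a subset of $g$, so $G$ meets $D$. Thus $\PP$, and with it every definable $\QQ$ in which $\PP$ is dense, has the same generic filters over $\langle M,\Def(M)\rangle$ as over $\langle M,\C\rangle$. By Theorem \ref{thm:B} for the latter model, $\PP$ densely satisfies the truth lemma over the former.
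\end{example}

\section{The complexity of the forcing relation}

In this section and the next, $\C=\Def(M)$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $\PP$ be definable. The satisfaction relation $T$ of $\langle M,\in\rangle$ is the unique subset of $M$ that obeys Tarski's clauses, and genericity of $G$ is a first-order property of $\langle M,\in,T,G\rangle$. The relation $R=\{\langle\sigma,\tau\rangle\mid\sigma^G=\tau^G\}$ is the unique solution of its first-order recursive definition from $G$. For each formula $\psi$, the statement $M[G]\models\psi(\vec\sigma^G)$ is first-order over $\langle M,\in,G,R\rangle$. Quantifying universally over $T$, $G$ and $R$ shows that the forcing relation for $\psi$ is $\Pi^1_1$.

We turn to $\FF$. If $y\in M$ codes a formula with parameters that defines a dense subset of $\TT$, let $D_y$ be this subset, and otherwise let $D_y=\TT$. For a generic filter $G$ with bijection $g$, define $l_0=1$ and
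\[
k_n=\min\{k\ge l_n\mid g\res k\in D_{g(n)}\},\qquad l_{n+1}=k_n+2.
\]
These numbers exist by genericity. Let
\[
U_G=\{g(n)\mid n\in\omega,\ g(k_n)\text{ is an ordinal}\}.
\]
This set is definable over $\langle M,\in,T,g\rangle$ by a formula that does not depend on $G$. By Lemma \ref{lem:visible} and Example \ref{ex:copy}, it is visible.

Every $U\subseteq M$ in $\V$ is of the form $U_G$. To see this, fix an enumeration of $M$ of length $\omega$, and construct $g\res l_n\in\TT$ recursively, starting with an arbitrary $g(0)$. Since $l_n>n$, the value $g(n)$ is known at step $n$. Extend $g\res l_n$ to some $t\in D_{g(n)}$ of least possible length, so that $k_n=|t|$. Let $g(k_n)$ be an unused element of $M$ that is an ordinal if and only if $g(n)\in U$. Let $g(k_n+1)$ be the first unused element of $M$. The resulting $g$ is a bijection onto $M$, so it meets every $D_y$. It therefore generates a generic filter $G$, and $U_G=U$.

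Now let $Q$ be the $\Pi^1_1$-subset of $M$ given by $\theta$. By Lemmas \ref{lem:visible} and \ref{lem:events}, there is a definable map $x\mapsto\langle\nu_x,\mu_x\rangle$ such that $\nu_x^G=\mu_x^G$ if and only if $\langle M,\in,U_G\rangle\models\theta(x)$. Hence
\[
x\in Q\iff\one\Vdash_\FF\nu_x=\mu_x.
\]
For $a\in M$, the set $\{\langle\one,\nu_x,\mu_x\rangle\mid x\in a\}$ is in $M$, so (1) implies (3). The first paragraph shows that (3) implies (2), and (2) trivially implies (1).
\end{proof}

\begin{example}\label{ex:amenable}
Let $W$ be a countable transitive model of $\ZFC$ with an inaccessible cardinal $\kappa$, and let $M=\V_\kappa^W$. If $Q$ is a $\Pi^1_1$-subset of $M$, then by Mostowski's absoluteness theorem, $Q$ is computed correctly in every extension of $W$ by the collapse $\mathrm{Col}(\omega,M)$. By weak homogeneity of this forcing, $Q\in W$. So $Q\cap a\in M$ for all $a\in M$, and the conditions in Theorem \ref{thm:D} hold.
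\end{example}

\section{The truth lemma without the definability lemma}

We construct a definable family of forcings that satisfy the forcing theorem individually, but not uniformly.

Let $e$ be a prenex sentence $\mathsf Q_1v_1\dots\mathsf Q_nv_n\,\psi(v_1,\dots,v_n)$ with parameters in $M$, where $n\ge1$ and $\psi$ is quantifier-free. Fix, definably in $n$, an injective enumeration $\langle u_k\mid k\in\omega\rangle$ of the nonempty sequences in $\omega^{\le n}$ that lists each sequence after its nonempty proper initial segments. Given $s\in M^{<\omega}$ and $k<|s|$, let $s[k]=\langle s(k_1),\dots,s(k_r)\rangle$, where $u_{k_1},\dots,u_{k_r}=u_k$ are the nonempty initial segments of $u_k$ in increasing order. Thus $s$ labels the nodes of a tree, and $s[k]$ lists the labels along the path to $u_k$.

Let $\PP_e$ arise from the tree $M^{<\omega}$ by adding suprema for the classes
\[
X_k=\{s\in M^{<\omega}\mid k<|s|,\ M\models\psi(s[k])\},\qquad\text{where }|u_k|=n.
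\]
Since quantifier-free truth is definable, $\PP_e$ is definable uniformly in $e$.

\begin{lemma}\label{lem:Pe}
Each $\PP_e$ satisfies the forcing theorem.
\end{lemma}

\begin{proof}
For $\vec x\in M^n$, let $\operatorname{tp}(\vec x)\in2$ be the truth value of $\psi(\vec x)$. For shorter $\vec x$, let $\operatorname{tp}(\vec x)=\{\operatorname{tp}(\vec x^{\,\frown}\langle y\rangle)\mid y\in M\}$. As $e$ is fixed, this function is definable, and its values are hereditarily finite. For $s\in M^{<\omega}$, put $\pi(s)=\langle\operatorname{tp}(s[k])\mid k<|s|\rangle$. By Separation, the range $\BB$ of $\pi$ is an element of $M$. It is a tree, which we regard as a set forcing.

If $r\in\BB$ extends $\pi(s)$, then $r=\pi(s')$ for some $s'\supseteq s$. It suffices to check this when $r$ has one more entry, at $k=|s|$. If $u_j$ is the parent of $u_k$, then $r\in\BB$ implies $r(k)\in r(j)=\operatorname{tp}(s[j])$. If $|u_k|=1$, then $r(k)\in\operatorname{tp}(\emptyset)$. In both cases a suitable value $s'(k)$ exists. Consequently, if $G$ is generic for $\PP_e$, then $H=\pi[G\cap M^{<\omega}]$ is $\BB$-generic over $M$.

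Let $\chi$ be an event of $\PP_e$. Call $s\in M^{<\omega}$ \emph{free for $\chi$} if it is not an initial segment of any sequence that occurs as a condition in $\chi$. Since $\chi\in M$, the free sequences are dense. For free $s$, define an event $\chi^s$ of $\BB$ as follows. For $t\in M^{<\omega}$, replace the atom $t\in\dot G$ by a true event if $t\subseteq s$, and by a false event otherwise. Replace the atom $\sup X_k\in\dot G$ by the event that the generic filter contains some $r\in\BB$ with $k<|r|$ and $r(k)=1$. For generic $G\ni s$, we have $G\models\chi$ if and only if $H\models\chi^s$. We claim that
\[
p\Vdash_{\PP_e}\chi\iff\pi(s)\Vdash_\BB\chi^s\text{ for all $s\le p$ that are free for $\chi$.}
\]
The right-hand side implies the left, because every generic $G\ni p$ contains such an $s$. If the right-hand side fails for $s$, then some $\pi(s')$ with $s'\supseteq s$ forces $\neg\chi^s$, and any generic filter containing $s'$ contains $p$ and satisfies $\neg\chi$.

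The right-hand side is definable, as $\BB$ is a set forcing. Now apply Lemma \ref{lem:events} and Theorem \ref{thm:cite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $\PP$ be the lottery sum of all $\PP_e$. It consists of a largest element and all pairs $\langle e,q\rangle$ with $q\in\PP_e$, where $\langle e,q\rangle\le\langle e',q'\rangle$ if $e=e'$ and $q\le q'$. A generic filter $G$ contains $\langle e,\one\rangle$ for exactly one $e$. The map $G\mapsto G_e=\{q\mid\langle e,q\rangle\in G\}$ is a bijection between the generic filters containing this condition and the generic filters on $\PP_e$. Set and class names for $\PP$ translate into names for $\PP_e$ with the same values, by recursively deleting the pairs whose conditions lie in other summands, and $M[G]=M[G_e]$. So by Lemma \ref{lem:Pe}, $\PP$ satisfies the truth lemma for all formulae.

Let $\chi_e$ be the event of $\PP$ obtained from $e$ as follows. Replace $\exists v_r$ by $\bigvee_{i_r\in\omega}$ and $\forall v_r$ by $\bigwedge_{i_r\in\omega}$. Replace $\psi$ by ``$\dot G$ meets $\{e\}\times X_k$'', where $u_k=\langle i_1,\dots,i_n\rangle$. By density, in a generic labelling, every element of $M$ appears as the label of a child of each node of length below $n$. Hence a generic filter containing $\langle e,\one\rangle$ satisfies $\chi_e$ if and only if $M\models e$. Therefore
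\[
M\models e\iff\langle e,\one\rangle\Vdash_\PP\nu_{\chi_e}=\mu_{\chi_e}.
\]
The map $e\mapsto\chi_e$ is definable, so by Tarski's theorem the forcing relation for \eqf\ is not. The parameter-free sentences form a set in $M$. So if this forcing relation is amenable, then the theory of $M$ is an element of $M$.
\end{proof}

\begin{corollary}\label{cor:amen}
Suppose that there is a countable transitive model of $\ZFC$ with an inaccessible cardinal. Then no definable forcing has a non-amenable forcing relation over every countable transitive model of $\ZFC$. Moreover, over such models, neither of amenability and the truth lemma implies the other.
\end{corollary}

\begin{proof}
Over the model $M$ of Example \ref{ex:amenable}, all forcing relations of definable forcings are amenable, while $\FF$ fails the truth lemma by Theorem \ref{thm:A}. For the other direction, apply Theorem \ref{thm:E} to the minimal transitive model of $\ZFC$. This is a Paris model, so it does not contain its own theory: as in the proof of \cite[Theorem 1.4]{HKLNS}, the theory yields a well-ordering of a subset of $\omega$ whose order type is the height of the model.
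\end{proof}

\section{Open Questions}

Example \ref{ex:choice} shows that choice is needed in Theorem \ref{thm:C}. We do not know whether the other hypothesis, which is automatic in the presence of the power set axiom, is needed.

\begin{question}
Does Theorem \ref{thm:C} hold for all countable transitive models of $\GB^-$ in which every set can be well-ordered?
\end{question}

The proof of Theorem \ref{thm:E} uses that first-order truth is not in $\C$, which is a stronger assumption than the failure of $\ETR_\On$.

\begin{question}
If $\ETR_\On$ fails in a countable transitive model of $\GB^-$, must some notion of class forcing satisfy the truth lemma but not the definability lemma over this model?
\end{question}

\end{document}
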